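\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\rph}{\hat{\varphi}}
\newcommand{\ssum}{\mathop{{\sum}^{*}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\slack}{\operatorname{sl}}

\title{\bf Optimal embeddings of partial Steiner triple systems of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a partial Steiner triple system of large order $u$ in which every point lies in at most
$\eps u/2$ triples. When $\eps<\frac14$, the recent proof of Nash-Williams' conjecture shows that it
can be completed without new points if $u$ is admissible. When $\eps=1$, the proof of Lindner's
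conjecture shows that about $u$ new points suffice, and this many may be needed. We determine the
answer asymptotically for every $\eps$. We give an explicit function $f$ such that every such system
has an embedding of each admissible order $v\geq(1+f(\eps)+o(1))u$, and we show that $f$ is best
possible. The function has four pieces; for example, $f(\frac13)=3-2\sqrt2$, and $f(\eps)=\eps$ for
$\eps\geq\frac12$. The main step is a sharp theorem on fractional triangle packings, valid for graphs
of every order and minimum degree, which contains the fractional Nash-Williams theorem as a special
case.
\end{abstract}

\section{Introduction}

A \emph{partial Steiner triple system of order $u$} is a pair $(U,\mathcal{A})$ in which $U$ is a
set of $u$ points and $\mathcal{A}$ is a set of triples of points, no two of which share two points.
If every pair of points lies in a triple, it is a \emph{Steiner triple system}. These exist
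precisely for the \emph{admissible} orders, those congruent to $1$ or $3$ modulo $6$. An
\emph{embedding} of $(U,\mathcal{A})$ is a Steiner triple system $(V,\mathcal{B})$ with
$U\subseteq V$ and $\mathcal{A}\subseteq\mathcal{B}$. The \emph{leave} of $(U,\mathcal{A})$ is the
graph on $U$ formed by the pairs that lie in no triple.

Two theorems describe the extremes of the embedding problem. The first was conjectured by Lindner
\cite{LiEv} and assumes nothing about the system.

\begin{theorem}[Bryant and Horsley \cite{BrHo}]\label{Lindner}
A partial Steiner triple system of order $u$ has embeddings of all admissible orders $v\geq 2u+1$.
\end{theorem}

The second was conjectured by Nash-Williams \cite{Nas}. Call a graph \emph{divisible} if all its
degrees are even and its number of edges is a multiple of $3$.

\begin{theorem}[Delcourt and Postle \cite{DePo}]\label{NW}
For sufficiently large $n$, every divisible graph of order $n$ with minimum degree at least
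$\frac34n$ has a triangle decomposition.
\end{theorem}

Thus a system of large admissible order $u$ needs no new points if each point lies in at most
$\frac u8-1$ triples. An asymptotic form of Theorem \ref{NW} had earlier been reduced to its
fractional version by Barber, K\"uhn, Lo and Osthus \cite{BKLO}.

Between these extremes lie the \emph{small} embeddings, those of order less than $2u+1$. Deciding
whether one exists is NP-complete \cite{Co} (see also \cite{BrGuHo}), so it is natural to ask how
sparse a system must be to guarantee an embedding of a given order. Horsley \cite{Ho} showed that a
system with at most about $u^2/50$ triples embeds in all admissible orders from about $8u/5$ onwards.
Nenadov, Sudakov and Wagner \cite{NeSuWa} showed that $O(\sqrt t)$ new points suffice for a
sufficiently sparse system with $t$ triples.

Here we measure sparsity as Theorem \ref{NW} does, by the number of triples through a point. If this
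number is at most $\eps u/2$, where $\eps\geq\frac14$, then Theorems \ref{Lindner} and \ref{NW} give
embeddings of all admissible orders from about $\min(4\eps,2)u$ onwards. We find the true threshold.
Let $\eps_0=\frac16(\sqrt{13}-1)\approx0.434$ and define
$$f(\eps)=\begin{cases}
0, & \text{if } 0\leq\eps\leq\frac14;\\
3-2\sqrt{3(1-\eps)}, & \text{if } \frac14\leq\eps\leq\eps_0;\\
(1-\eps)(3\eps-1)/\eps, & \text{if } \eps_0\leq\eps\leq\frac12;\\
\eps, & \text{if } \frac12\leq\eps\leq1.
\end{cases}$$

\begin{theorem}\label{Main}
Let $0\leq\eps\leq1$ and $\eta>0$, and let $u$ be sufficiently large. Every partial Steiner triple
system of order $u$ in which each point lies in at most $\eps u/2$ triples has an embedding of order
$v$ for each admissible $v\geq(1+f(\eps)+\eta)u$. If $\eps>\frac14$, then some such system has no
embedding of any order $v\leq(1+f(\eps)-\eta)u$.
\end{theorem}

For example, if each point lies in at most $u/4$ triples, the threshold is asymptotically $3u/2$,
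where the earlier theorems give $2u$. If each point lies in at most $u/6$ triples, it is
$(4-2\sqrt2)u\approx1.17u$, where they give $4u/3$.

The positive part of Theorem \ref{Main} comes from a result about graphs. We write $L\vee K_w$ for
the graph obtained from $L$ by adding $w$ vertices, each adjacent to all other vertices.

\begin{theorem}\label{GraphThm}
Let $0\leq\eps\leq1$ and $\eta>0$, and let $u$ be sufficiently large. Let $L$ be a graph of order $u$
with minimum degree at least $(1-\eps)u-1$, and let $(f(\eps)+\eta)u\leq w\leq u$. If $L\vee K_w$ is
divisible, then it has a triangle decomposition.
\end{theorem}

Most of the paper is spent on the following fractional statement, which has no error terms and holds
for all orders. The terminology is explained in Section \ref{Notation}.

\begin{theorem}\label{FracThm}
Let $0\leq\eps\leq1$ and $f(\eps)\leq\omega\leq1$. Every graph of order $u$ with minimum degree at
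least $(1-\eps)u$ has a fractional triangle packing whose leave has maximum degree at most $\omega u$
and average degree at least $\omega(1-\omega)u$.
\end{theorem}

The two conditions on the leave are fractional forms of Bryant's necessary conditions for an
embedding with $\omega u$ new points \cite{Br}. The case $\eps=\frac14$, $\omega=0$ is the fractional
Nash-Williams theorem, which is due to Delcourt and Postle \cite{DePo}. Like theirs, our proof works
with the dual linear program, but it uses no result from \cite{DePo}. To pass from fractional to
exact decompositions we use a theorem of Keevash \cite{Ke}.

\section{Background and Notation}\label{Notation}

A \emph{triangle decomposition} of a graph is a partition of its edges into triangles. If a partial
Steiner triple system of order $u$ has leave $L$, then its embeddings of order $u+w$ correspond to
triangle decompositions of $L\vee K_w$. This graph is divisible whenever $u+w$ is admissible.

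A \emph{fractional triangle packing} of a graph $L$ assigns nonnegative weights to the triangles of
$L$ so that the triangles on each edge have total weight at most $1$. If this total is $1-\ell(e)$
for the edge $e$, then $\ell$ is the \emph{leave} of the packing. The \emph{degree} of a vertex in
the leave is the sum of $\ell$ over the edges at that vertex. A packing with $\ell=0$ is a
\emph{fractional triangle decomposition}.

The next result is a special case of the general decomposition theorem in \cite[Theorem 1.10]{Ke}.
The vertices of full degree supply the extendability hypothesis of that theorem, and the fractional
decomposition supplies its regularity hypothesis.

\begin{theorem}[Keevash \cite{Ke}]\label{Keevash}
Let $\kappa>0$ and let $n$ be sufficiently large. Let $G$ be a divisible graph of order $n$ with at
least $\kappa n$ vertices of degree $n-1$. If $G$ has a fractional triangle decomposition in which
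every triangle of $G$ has weight between $\kappa/n$ and $1/(\kappa n)$, then $G$ has a triangle
decomposition.
\end{theorem}

We write $x_+=\max(x,0)$. For a statement $A$, we let $[A]$ be $1$ if $A$ holds and $0$ otherwise.
A function on vertices or edges is extended to sets by summation. \emph{Every vertex is counted as a
non-neighbour of itself.} So a graph of order $u$ has minimum degree at least $(1-\eps)u$ exactly
when each vertex has at most $\eps u$ non-neighbours.

The function $f$ is continuous, and it increases strictly from $0$ to $1$ on $[\frac14,1]$.
Differentiation shows that
\begin{equation}\label{fmax}
f(\eps)=\max_{\eps\leq a\leq1/2}\Bigl(3-3a-\frac{1-\eps}{a}\Bigr)\qquad
\text{for }\tfrac14\leq\eps\leq\tfrac12 .
\end{equation}
For $\frac14\leq\eps<\frac12$ we use the abbreviations
$$\omega=f(\eps),\qquad \gamma=\eps-\omega,\qquad \zeta=1-2\eps,\qquad \omega_0=2\eps-\tfrac12 .$$
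Rearranging \eqref{fmax} gives
\begin{equation}\label{gammamin}
\gamma=\min_{\eps\leq a\leq1/2}\Bigl(a-\eps+\frac{(1-2a)(1-a-\eps)}{a}\Bigr).
\end{equation}
Every term in this minimum is positive. Taking $a=\frac12$ and $a=\eps$, we obtain
\begin{equation}\label{gammabounds}
0<\gamma\leq\min(\zeta/2,\ \zeta^2/\eps)\qquad\text{and}\qquad \omega-\omega_0=\zeta/2-\gamma\geq0 .
\end{equation}
If $\omega<\frac38$, then $\eps<\eps_0$, because $f(\eps_0)=4-\sqrt{13}>\frac38$. In that range
$(3-\omega)^2=12(1-\eps)$, and so
\begin{equation}\label{square}
\omega-\omega_0=\omega^2/6\qquad\text{if }\omega<\tfrac38 .
\end{equation}

\section{Preliminary Results}\label{Prelim}

In this section we turn Theorem \ref{FracThm} into an inequality and bound that inequality below by
an integral. Increasing $\eps$ weakens the degree hypothesis, so we may assume that
$\eps\geq\frac14$ and $\omega=f(\eps)$. Let $L$ be a graph of order $u$ in which each vertex has at
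most $\eps u$ non-neighbours.

Suppose the required packing does not exist. By Farkas' lemma, there are then a number $p\geq0$ and
real functions $\ph$ on $E(L)$ and $\psi$ on $V(L)$ such that
\begin{equation}\label{dual}
\ph(T)\geq0\ \text{ for each triangle }T,\qquad
\ph(xy)\geq-\psi(x)-\psi(y)\ \text{ for each edge }xy,\qquad \psi\geq-p,
\end{equation}
and for which the number
$$D=\frac{\ph(E(L))}{u^2}+\omega\,\frac{\psi(V(L))}{u}+\omega^2p$$
is negative. Here $\ph(x y)$, $\psi(x)+p$ and $p$ are the multipliers of the equation at the edge
$xy$, the degree bound at $x$ and the bound on the average degree. We fix $\ph$, $\psi$ and $p$
satisfying \eqref{dual}, and we will prove that $D\geq0$.

Take a fractional matching of $L$ of least $\ph$-weight; it can be chosen half-integral \cite{Sc}.
Replace each vertex by two nonadjacent copies, and copy $\ph$ and $\psi$. This preserves the degree
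hypothesis, \eqref{dual} and $D$. We may therefore assume that $u$ is even and that the optimal
fractional matching is a matching. We call its edges \emph{matched pairs}, and we let $Z$ be the set
of unmatched vertices. By linear programming duality there is a function $\pi\geq0$ on $V(L)$,
vanishing on $Z$, such that
$$\rph(xy)=\ph(xy)+\pi(x)+\pi(y)$$
is nonnegative on every edge and is zero on the matched pairs. For each triangle $T$,
\begin{equation}\label{tri}
\rph(T)\geq2\pi(V(T)).
\end{equation}

The edges inside $Z$ have $\ph\geq0$. Partition $Z$ into \emph{spare pairs} as follows. While the
unused vertices of $Z$ span an edge, take such an edge $Q$ with $\ph(Q)$ least as the next pair, and
put $\nu(Q)=\ph(Q)/2$. Then pair the remaining vertices arbitrarily, and give these pairs
$\nu=\infty$. Put $\nu(y)=\nu(Q)$ for $y\in Q$. By construction,
\begin{equation}\label{greedy}
\ph(yz)\geq2\min(\nu(y),\nu(z))\qquad\text{for each edge $yz$ inside $Z$.}
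\end{equation}

From now on, \emph{pair} means a matched or spare pair, and $\bar v$ is the other vertex in the pair
containing $v$. For a pair $Q$ let $M(Q)=\pi(Q)$, and let $\mu(Q)$ be $M(Q)$ if $Q$ is matched and
$\nu(Q)$ if $Q$ is spare. In each matched pair $P$ choose a \emph{root} $x_P$ with
$\pi(x_P)\geq\pi(\bar x_P)$, and put $\delta(P)=\pi(x_P)-\pi(\bar x_P)$. A vertex \emph{sees} a pair
if it is adjacent to both members of the pair.

The \emph{mass} of a set of vertices, or of a set of pairs, is its size divided by $u$. So the
vertices have mass $1$ and the pairs have mass $\frac12$. A starred sum $\ssum$ is divided by $u$ once
for each of its indices. Put $\Pi=\ssum_v\pi(v)=\ssum_PM(P)$.

Extend $\ph$ and $\rph$ by zero to nonadjacent vertices. For pairs $P$ and $Q$, possibly equal, let
$\rph(P,Q)$ be the sum of $\rph(vv')$ over the four choices of $(v,v')\in P\times Q$, and let $e(P,Q)$
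be the number of these choices that are edges. We use $\ph(P,Q)$, $\ph(y,Q)$ and $\rph(y,Q)$ in the
same way. Define
$$\Gamma(P,Q)=\rph(P,Q)+\bigl(2-e(P,Q)\bigr)\bigl(M(P)+M(Q)\bigr).$$
In the difference $\Gamma(P,Q)-\ph(P,Q)$, each $v\in P$ contributes $\pi(v)$ times the number of
non-neighbours of $\bar v$ in $Q$, and symmetrically for $Q$. Summing over ordered choices of $P$ and
$Q$ gives
\begin{equation}\label{start}
\frac{\ph(E(L))}{u^2}\geq\frac12\ssum_{P,Q}\Gamma(P,Q)-\eps\Pi .
\end{equation}

We next identify some nonnegative parts of $\Gamma$ that can be spent later. Let $y\in Z$ see a pair
$Q$. Put
$$E(y,Q)=\begin{cases}\rph(y,Q)-2M(Q),&\text{if $Q$ is matched;}\\
\ph(y,Q)-4\nu(Q),&\text{if $Q$ is spare and }\nu(Q)<\nu(y).\end{cases}$$
By \eqref{tri} and \eqref{greedy}, in both cases $E(y,Q)\geq0$ and
\begin{equation}\label{Ebound}
\rph(yz)\leq2\mu(Q)+E(y,Q)\qquad\text{for each }z\in Q.
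\end{equation}
If $P$ is matched and $y\in Z$ is adjacent to $x_P$ but not to $\bar x_P$, put
$$R(y,P)=\bigl(\rph(x_Py)-2(\delta(P)-\nu(y))_+\bigr)_+ .$$
In all other situations let $E$ and $R$ be zero.

Let $P$ be a matched pair. If $Q$ is matched, define $X(P,Q)$ by
\begin{equation}\label{Xmatched}
\Gamma(P,Q)=\sum_{v\in P}\pi(v)[v\text{ sees }Q]+\sum_{v\in Q}\pi(v)[v\text{ sees }P]+X(P,Q).
\end{equation}
If $Q$ is spare, put $d=(\delta(P)-\nu(Q))_+$ and define $X(P,Q)$ by
\begin{equation}\label{Xspare}
\Gamma(P,Q)=d\,[x_P\text{ sees }Q]
+\sum_{y\in Q}\Bigl((M(P)-d)[y\text{ sees }P]+E(y,P)+R(y,P)\Bigr)+X(P,Q).
\end{equation}

\begin{lemma}\label{TwoPairs}
Let $P$ be a matched pair with root $x$, and let $Q$ be any pair. Then $X(P,Q)\geq0$. If $x$ has a
neighbour in $Q$, then either $X(P,Q)\geq\delta(P)-\mu(Q)$, or $X(P,Q)\geq\frac12\rph(xz)$ for some
neighbour $z\in Q$ of $x$.
\end{lemma}

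\begin{proof}
Write $X=X(P,Q)$, $M=M(P)$ and $\delta=\delta(P)$.

{\bf Case 1.} Suppose $Q$ is matched, and write $M'=M(Q)$. By \eqref{tri}, a vertex $y$ that sees $P$
has $\rph(y,P)\geq2M+2\pi(y)$, and similarly for $Q$. We consider the edges between $P$ and $Q$.
\begin{itemize}
\item If there are four, then $\rph(P,Q)\geq4M+2M'$ and $\rph(P,Q)\geq2M+4M'$. So $X\geq|M-M'|$.
\item Suppose there are three, and $v\in P$ is not adjacent to $v'\in Q$. Since $\bar v'$ sees $P$
and $\bar v$ sees $Q$,
$$X\geq\pi(v)-\pi(v')+\rph(\bar vv')\qquad\text{and}\qquad X\geq\pi(v')-\pi(v)+\rph(v\bar v').$$
Hence $X\geq|\pi(v)-\pi(v')|$, which is at least $\delta-M'$ if $v=x$. Averaging the two bounds gives
$X\geq\frac12\rph(\bar vv')$, which is the second alternative if $v=\bar x$.
\item If there are two and neither pair contains a vertex that sees the other, then $X=\rph(P,Q)$.
\item If there are two and $v\in P$ sees $Q$, then $X\geq2M'+\pi(v)$. Here $x$ has a neighbour in $Q$
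only if $v=x$, and then $X\geq\delta$. If instead a vertex of $Q$ sees $P$, then $X\geq2M$.
\item If there is at most one, then $X\geq M+M'$.
\end{itemize}

{\bf Case 2.} Suppose $Q=\{y,z\}$ is spare. Then $X=s(y)+s(z)-d\,[x\text{ sees }Q]$, where $s(y)=d$
if $y$ sees $P$, $s(y)=\min(\rph(xy),2d)$ if $y$ is adjacent to $x$ but not to $\bar x$, and
$s(y)\geq0$ otherwise. If $d=0$, then $X\geq0\geq\delta-\mu(Q)$. So assume $d=\delta-\nu(Q)>0$; in
particular $Q$ is an edge.

If $x$ does not see $Q$, then $X=s(y)+s(z)$. If $x$ sees $Q$ and $y$, say, sees $P$, then $X=s(z)$.
In both situations the conclusions follow from the values of $s$. Finally, suppose $x$ sees $Q$ and
neither $y$ nor $z$ sees $P$. Applying \eqref{tri} to $xyz$ gives
$\rph(xy)+\rph(xz)\geq2\pi(x)-2\nu(Q)\geq2d$. Hence $s(y)+s(z)\geq2d$ and $X\geq d$.
\end{proof}

This is already enough when $\eps\geq\frac12$. For $\tau\geq0$, call $y\in Z$ \emph{heavy at level
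$\tau$} if $\nu(y)>\tau$, and let $\sigma=\sigma(\tau)$ be the mass of the heavy vertices.

\begin{lemma}\label{Large}
If $\eps\geq\frac12$, then $D\geq0$.
\end{lemma}

\begin{proof}
Here $\omega=\eps$. By Lemma \ref{TwoPairs}, $\Gamma(P,Q)\geq0$ if $P$ or $Q$ is matched. At each
level, the heavy neighbours of a heavy vertex have mass at least $\sigma-\eps$. So \eqref{greedy} and
\eqref{start} give $\ph(E(L))/u^2\geq-\eps\Pi+\int_0^p\sigma(\sigma-\eps)_+\,d\tau$. By \eqref{dual},
$\psi(Q)\geq M(Q)$ for matched $Q$ and $\psi(Q)\geq-2\min(\nu(Q),p)$ for spare $Q$. Therefore
$\ssum_v\psi(v)\geq\Pi-\int_0^p\sigma\,d\tau$, and
$$D\geq\int_0^p\bigl(\sigma(\sigma-\eps)_+-\eps(\sigma-\eps)\bigr)\,d\tau\geq0.\qedhere$$
\end{proof}

From here until the proof of Theorem \ref{FracThm} we assume $\frac14\leq\eps<\frac12$. We then have
to find a gain of $\gamma\Pi$ in \eqref{start}. A vertex of $Z$ that fails to see $P$ costs us some
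of this gain, and the next lemma recovers it from another pair that the vertex does see.

\begin{lemma}\label{Exchange}
Let $P$ be a matched pair with root $x$, and let $y\in Z$ be adjacent to $x$ but not to $\bar x$. Let
$Q$ be a pair that is seen by $y$, contains a neighbour of $x$, and has
$\mu(Q)<\min(\delta(P),\nu(y))$. Then
$$X(P,Q)+\tfrac12\bigl(R(y,P)+E(y,Q)\bigr)\geq\min(\delta(P),\nu(y))-\mu(Q).$$
\end{lemma}

\begin{proof}
By Lemma \ref{TwoPairs} we may assume that $X(P,Q)\geq\frac12\rph(xz)$ for a neighbour $z\in Q$ of
$x$. Apply \eqref{tri} to the triangle $xyz$, and use \eqref{Ebound} and the definition of $R$:
$$\tfrac12\rph(xz)\geq\pi(x)-\tfrac12\rph(xy)-\tfrac12\rph(yz)
\geq\delta(P)-(\delta(P)-\nu(y))_+-\mu(Q)-\tfrac12\bigl(R(y,P)+E(y,Q)\bigr).\qedhere$$
\end{proof}

We must also pay for negative values of $\psi$ on $Z$. For $y\in Z$ let
$q(y)=\bigl(-\psi(y)-\psi(\bar y)_+\bigr)_+$. By \eqref{dual}, $q(y)\leq\min(p,2\nu(y))$. Let
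$\slack(Q)$ be $\psi(Q)-M(Q)$ if $Q$ is matched, and $\psi(Q)_+$ if $Q$ is spare. Then
$\slack(Q)\geq0$ and
\begin{equation}\label{psisum}
\ssum_v\psi(v)=\Pi+\ssum_Q\slack(Q)-\ssum_{y\in Z}q(y).
\end{equation}

\begin{lemma}\label{Absorb}
If $y\in Z$ sees a pair $Q$ and $q(y)>2\mu(Q)$, then $E(y,Q)+\slack(Q)\geq2q(y)-4\mu(Q)$.
\end{lemma}

\begin{proof}
Since $q(y)>0$, we have $\psi(y)\leq-q(y)$. So $\ph(y,Q)\geq2q(y)-\psi(Q)$ by \eqref{dual}. If $Q$ is
matched, then $E(y,Q)=\ph(y,Q)-M(Q)\geq2q(y)-2M(Q)-\slack(Q)$. If $Q$ is spare, then $\nu(Q)<\nu(y)$
and $E(y,Q)\geq2q(y)-\slack(Q)-4\nu(Q)$.
\end{proof}

We now combine these bounds level by level. Everything defined next depends on a level $\tau\geq0$.
The pairs that do not consist of heavy vertices fall into three classes:
\begin{itemize}
\item $\cC_1$, the matched pairs $P$ with $\tau<\delta(P)$;
\item $\cC_2$, the matched pairs $P$ with $\delta(P)\leq\tau<M(P)$;
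\item $\cC_3$, the pairs $Q$ with $\mu(Q)\leq\tau$.
\end{itemize}
Let $\alpha_1,\alpha_2,\alpha_3$ be their masses, and put $\alpha=\alpha_1+\alpha_2$ and
$a=\alpha+\alpha_3=(1-\sigma)/2$. Note that $\int_0^\infty\alpha\,d\tau=\Pi$. Call $y\in Z$
\emph{negative} if $q(y)>2\tau$. Negative vertices are heavy; let $m\leq\sigma$ be their mass.

For a heavy vertex $y$, let $n_1(y),n_2(y),n_3(y)$ be the masses of the pairs it sees in
$\cC_1,\cC_2,\cC_3$, and let $k(y)$ be the mass of its heavy neighbours. Put
$\theta(y)=\alpha_1-n_1(y)$. For $P\in\cC_1$, let $t(P)$ be the mass of the pairs in
$\cC_1\cup\cC_2\cup\cC_3$ that $x_P$ sees. For $P\in\cC_2$, let
$$s(P)=\tfrac12\sum_{v\in P}(\text{mass of the matched pairs seen by }v)
+(\text{mass of the vertices of $Z$ that see }P).$$
Let $g=g(\tau)$ and $b=b(\tau)$ be nonnegative step functions, to be chosen later. Define
$$G=\ssum_{P\in\cC_1}t(P)+\ssum_{P\in\cC_2}s(P)+\ssum_{y\text{ heavy}}\bigl(n_1(y)+k(y)\bigr),
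\qquad J=g\ssum_{y,P,Q}1,\qquad K=4b\ssum_{y\text{ negative}}n_3(y).$$
The sum in $J$ is over heavy $y$, $P\in\cC_1$ and $Q\in\cC_3$ such that $y$ is adjacent to $x_P$ but
not to $\bar x_P$, $y$ sees $Q$, and $x_P$ has a neighbour in $Q$.

\begin{lemma}\label{Integral}
If $g\leq3$, $g\sigma\leq1$, $b\leq\frac14$ and $bm\leq\omega$ at every level, then
$$D\geq\int_0^\infty\bigl(G+J+K-\gamma\alpha-2\omega(m-\omega)_+\bigr)\,d\tau .$$
\end{lemma}

\begin{proof}
Substitute \eqref{Xmatched} and \eqref{Xspare} into \eqref{start}. Bound each edge $yz$ inside $Z$ by
\eqref{greedy}, assigning the excess to the end with larger $\nu$. Since $\pi(x_P)=\delta(P)+\pi(\bar
x_P)$ and $\pi(\bar x_P)=\frac12(M(P)-\delta(P))$, the terms other than $X$, $E$ and $R$ add up to
$\int G\,d\tau$. Thus
\begin{equation}\label{resources}
\frac{\ph(E(L))}{u^2}\geq-\eps\Pi+\int_0^\infty G\,d\tau+\ssum_{P,Q}X(P,Q)
+\ssum_{y,P}R(y,P)+\ssum_{y,Q}E(y,Q),
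\end{equation}
where $X$ is summed over matched $P$ and all $Q$ with $\mu(Q)<\delta(P)$. This restriction ensures
that two matched pairs occur together in at most one order.

Fix such $P$ and $Q$. A vertex $y$ contributes to $J$ with $P$ and $Q$ only at levels in
$[\mu(Q),\min(\delta(P),\nu(y)))$. The levels below $\mu(Q)+X(P,Q)$ contribute at most $X(P,Q)$ in
total over all $y$, because $g\sigma\leq1$. By Lemma \ref{Exchange}, the remaining levels for a given
$y$ have length at most $\frac12(R(y,P)+E(y,Q))$. As $g\leq3$ and the pairs have mass $\frac12$,
$$\int_0^\infty J\,d\tau\leq\ssum_{P,Q}X(P,Q)+\frac34\ssum_{y,P}R(y,P)+\frac34\ssum_{y,Q}E(y,Q).$$

Similarly, fix $Q$. A vertex $y$ contributes to $K$ with $Q$ only at levels in $[\mu(Q),q(y)/2)$. The
levels below $\mu(Q)+\frac14\slack(Q)$ contribute at most $\omega\slack(Q)$ in total, because
$bm\leq\omega$. By Lemma \ref{Absorb}, the remaining levels for a given $y$ have length at most
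$\frac14E(y,Q)$. As $4b\leq1$,
$$\int_0^\infty K\,d\tau\leq\omega\ssum_Q\slack(Q)+\frac14\ssum_{y,Q}E(y,Q).$$

Finally, $q\leq p$ gives
$$\ssum_{y\in Z}q(y)-\omega p=2\int_0^{p/2}(m-\omega)\,d\tau\leq2\int_0^\infty(m-\omega)_+\,d\tau.$$
The lemma follows from these three bounds, \eqref{psisum}, \eqref{resources} and the identity
$(\eps-\omega)\Pi=\int\gamma\alpha\,d\tau$.
\end{proof}

\section{Construction}\label{Construction}

We first prove Theorem \ref{FracThm}, by showing that the integrand in Lemma \ref{Integral} can be
made nonnegative. We then convert the resulting packing into a well-spread one.

Fix a level $\tau$, and put
$$c=a+\sigma-\eps=1-a-\eps>0.$$
Counting the non-neighbours of a heavy vertex $y$ gives the following bounds, in which we omit the
argument $y$:
\begin{equation}\label{heavycount}
n_1+n_2+n_3+k\geq c\qquad\text{and}\qquad (\alpha-n_1-n_2)+(\sigma-k)\leq\eps .
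\end{equation}

For $P\in\cC_1$, let $i(P)$ be the mass of the pairs in $\cC_1\cup\cC_2\cup\cC_3$ that contain no
neighbour of $x_P$, and let $j(P)$ be the mass of the heavy non-neighbours of $x_P$. Counting the
non-neighbours of $x_P$ gives
\begin{equation}\label{tbound}
t(P)\geq\bigl(a-\eps+i(P)+j(P)\bigr)_+ .
\end{equation}
For any $N\geq0$, the definition of $J$ gives
\begin{equation}\label{Jbound}
J\geq g\ssum_{y\text{ heavy}}\theta(y)\min(n_3(y),N)-\ssum_{P\in\cC_1}\bigl(gN\,j(P)+g\sigma\,i(P)\bigr).
\end{equation}
Here the last sum corrects for the triples $(y,P,Q)$ in which $x_P$ is not adjacent to $y$ or has no
neighbour in $Q$.

For $P\in\cC_2$, write $s(P)=s_1+s_2$ as in its definition. Counting the non-neighbours of both
vertices of $P$ gives $2s_1+s_2\geq\zeta$. Let $F(P)\leq s_2$ be the mass of the heavy vertices that
see $P$. Since $s_1\geq0$,
\begin{equation}\label{sbound}
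s(P)\geq\lambda\zeta/2+(1-\lambda/2)F(P)\qquad\text{for every }\lambda\in[0,1].
\end{equation}
Note that $\ssum_{P\in\cC_2}F(P)=\ssum_{y\text{ heavy}}n_2(y)$.

We treat three ranges of $\sigma$. The first contains the extremal examples.

\begin{lemma}\label{LevelSmall}
If $\sigma\leq\omega$ and $g=1/\max(a,\sigma)$, then $G+J\geq\gamma\alpha$.
\end{lemma}

\begin{proof}
Put $\rho=c/a$. As $\sigma\leq\omega<\eps$, we have $0<\rho<1$. We first show that
\begin{equation}\label{sclaim}
s(P)\geq\gamma+(1-\rho)F(P)\qquad\text{for }P\in\cC_2 .
\end{equation}
If $a\geq\eps$, use \eqref{sbound} with $\lambda=1$. The inequality we need is linear in
$F(P)\in[0,\sigma]$. At $F(P)=0$ it says $\zeta/2\geq\gamma$, and at $F(P)=\sigma$ it says
$a-\eps+\sigma c/a\geq\gamma$. Both follow from \eqref{gammamin}. If $a<\eps$, then
$\rho\geq\zeta/\eps\geq\gamma/\zeta$, and \eqref{sbound} with $\lambda=2\gamma/\zeta$ gives
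\eqref{sclaim}.

Next we show that every heavy vertex satisfies
\begin{equation}\label{yclaim}
n_1+k+(1-\rho)n_2+g\theta\min(n_3,c)\geq gc\,\alpha_1 .
\end{equation}
The terms on the left are nonnegative and $ga\leq1$, so it suffices to prove this with $1/a$ in place
of $g$. If $n_3\geq c$, the left side is at least $n_1+\rho\theta\geq\rho\alpha_1$. Suppose $n_3<c$,
and put $A=n_1+k$. The second bound in \eqref{heavycount} implies $\theta+\sigma-k\leq\eps$, which
says $A+a-c\geq\alpha_1$. Using also $a\geq\alpha_1+n_2+n_3$ and the first bound in
\eqref{heavycount}, we obtain
\begin{align*}
aA+(a-c)n_2+\theta n_3&\geq\alpha_1A+n_2(A+a-c)+n_3(n_1+\theta)\\
&\geq\alpha_1(A+n_2+n_3)\geq c\,\alpha_1 .
\end{align*}
This proves \eqref{yclaim}.

Now combine \eqref{sclaim}, \eqref{yclaim}, \eqref{tbound} and \eqref{Jbound} with $N=c$:
$$G+J\geq\gamma\alpha_2+\ssum_{P\in\cC_1}\Bigl(g\sigma c+(a-\eps+i+j)_+-gc\,j-g\sigma\,i\Bigr).$$
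It remains to show that each summand is at least $\gamma$. Both $gc$ and $g\sigma$ are at most $1$.
If $a\geq\eps$, then $g=1/a$, and the summand is at least $a-\eps+\sigma c/a\geq\gamma$. If $a<\eps$,
put $r=\eps-a$, so that $c=\zeta+r$ and $\sigma=\zeta+2r\geq c$. The summand is then at least
$$g\sigma c+(i+j-r)_+-g\sigma(i+j)\geq g\sigma(c-r)=\zeta\min(1,\sigma/a)
\geq\min(\zeta,\zeta^2/\eps)\geq\gamma.\qedhere$$
\end{proof}

In the other two ranges we must also pay for the negative vertices. Put
$$h=2\omega(m-\omega)_+/m,$$
with $h=0$ when $m=0$. Then $h\leq\min(m/2,2\omega)$. Let $b=\min(\frac14,\omega/m)$, with $b=0$ when
$m=0$.

\begin{lemma}\label{LevelMiddle}
If $\omega<\sigma\leq\frac12$ and $g=2$, then $G+J+K\geq\gamma\alpha+mh$.
\end{lemma}

\begin{proof}
For a heavy vertex put $n=\min(n_3,\frac14)$ and
$$\Theta=k+\tfrac12(n_1+n_2)-\tfrac12\theta(1-4n).$$
Use \eqref{tbound}, \eqref{Jbound} with $N=\frac14$, and \eqref{sbound} with $\lambda=1$. The terms in
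$i$ and $j$ have nonnegative coefficients and can be dropped. Since $a-\eps=(\zeta-\sigma)/2$, we get
\begin{equation}\label{GJ}
G+J\geq\frac{\zeta\alpha}2+\ssum_{y\text{ heavy}}\Theta(y)
=\gamma\alpha+(\omega-\omega_0)\alpha+\ssum_{y\text{ heavy}}\Theta(y).
\end{equation}

Put $d=\sigma-\omega_0>0$ and $\Delta=\sigma/4+d/2$, and note that $c=\frac14+d/2$. If $n=\frac14$,
then $\Theta\geq0$. Suppose $n<\frac14$. Then $\theta\leq a-\alpha_3-n_1-n_2$ and
$n_1+n_2+k\geq c-n$, so
\begin{equation}\label{Theta}
\Theta\geq(1-2n)(c-n)-\tfrac12(1-4n)(a-\alpha_3)=(1-4n)\Bigl(\Delta+\frac{\alpha_3-n}2\Bigr)+nd .
\end{equation}
Thus $\Theta\geq0$ in all cases. The lemma follows from \eqref{GJ} if $h=0$, so assume $h>0$. Put
$\beta=(\omega-\omega_0)/m$. It suffices to show that each negative vertex satisfies
\begin{equation}\label{goal}
\Theta+4bn+\beta\alpha\geq h .
\end{equation}
We have $b\geq h$, because $m\leq\frac12$. This gives \eqref{goal} if $n=\frac14$ and, by
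\eqref{Theta}, if $\Delta\geq h$. So assume $n<\frac14$ and $\Delta<h$.

Since $\Delta=(3\sigma-2\omega_0)/4\geq(3m-2\omega)/4$, we have
$$0<h-\frac{3m-2\omega}4=-\frac{(3m-4\omega)(m-2\omega)}{4m}.$$
Hence $m>4\omega/3$. It follows that $\omega<\frac38$, so \eqref{square} applies, and that
$d>\omega/3$. Consequently $\beta\leq\omega/8\leq\min(\frac12,\frac d2)$.

The quantity $m\Delta+(\omega-\omega_0)a$ is an increasing function of $\sigma$, with slope
$3m/4-\omega^2/12$. Replacing $\sigma$ by $m$ and using \eqref{square}, we find
$$m\Delta+(\omega-\omega_0)a-mh\geq\tfrac34m^2-\tfrac52m\omega+\tfrac{25}{12}\omega^2
=\tfrac34\bigl(m-\tfrac53\omega\bigr)^2\geq0 .$$
So $h-\Delta\leq\beta a$. As $a\geq\frac14$, we have $(1-4n)a\leq a-n=\alpha+(\alpha_3-n)$. Therefore
$$(1-4n)(h-\Delta)\leq\beta\alpha+\beta(\alpha_3-n)\leq\beta\alpha+\tfrac12(1-4n)(\alpha_3-n)+nd,$$
where the last step uses $\beta\leq\frac12$ and $4n\beta(\alpha_3-n)\leq2n\beta\leq nd$. Together with
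\eqref{Theta} and $b\geq h$, this proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{LevelLarge}
If $\sigma>\frac12$, then $G+K\geq\gamma\alpha+mh$.
\end{lemma}

\begin{proof}
By \eqref{sbound} with $\lambda=0$, we have $G\geq\ssum_{y\text{ heavy}}(n_1+n_2+k)$. By
\eqref{heavycount}, each heavy vertex has $n_1+n_2+k\geq\alpha+\sigma-\eps$. A convex combination of
the two bounds in \eqref{heavycount} also gives
$n_1+n_2+k+4bn_3\geq\alpha+\sigma-\eps+4b\alpha_3$. Hence
$$G+K\geq\sigma(\sigma-\eps)+\sigma\alpha+4bm\,\alpha_3 .$$
Both $\sigma$ and $4bm=\min(m,4\omega)$ are at least $2h$. Also
$\sigma(\frac12-\eps)\geq\sigma\gamma\geq\alpha\gamma$. So
$$G+K\geq\gamma\alpha+2h\bigl(\sigma-\tfrac12\bigr)+2ha=\gamma\alpha+\sigma h\geq\gamma\alpha+mh.
\qedhere$$
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{FracThm}]
We must show that $D\geq0$. Lemma \ref{Large} does this for $\eps\geq\frac12$. For $\eps<\frac12$,
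choose $b$ as above. Let $g$ be $1/\max(a,\sigma)$, $2$ or $0$ according as $\sigma\leq\omega$,
$\omega<\sigma\leq\frac12$ or $\sigma>\frac12$. Since $2a+\sigma=1$, we have
$\max(a,\sigma)\geq\frac13$, so the hypotheses of Lemma \ref{Integral} hold. If $\sigma\leq\omega$,
then $(m-\omega)_+=0$. Hence Lemmas \ref{LevelSmall}, \ref{LevelMiddle} and \ref{LevelLarge} show that
the integrand in Lemma \ref{Integral} is nonnegative at every level.
\end{proof}

The notation introduced for this proof is now released. To apply Theorem \ref{Keevash} we need small
triangle weights, which we obtain by the standard device of averaging over subgraphs of bounded
order.

\begin{lemma}\label{Spread}
Let $0\leq\eps<\eps'\leq1$ and $\xi>0$. There is a constant $C$ such that the following holds for
large $u$ and all $\omega\in[f(\eps'),1]$. Every graph $L$ of order $u$ with minimum degree at least
$(1-\eps)u-1$ has a fractional triangle packing with weights at most $C/u$ whose leave has maximum
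degree at most $(\omega+\xi)u$ and average degree at least $(\omega(1-\omega)-\xi)u$.
\end{lemma}

\begin{proof}
Let $m$ be a large constant. Call a set $S$ of $m$ vertices \emph{good} if $L[S]$ has minimum degree
at least $(1-\eps')m$. By the Chernoff bound for the hypergeometric distribution, a random $m$-set
containing any given vertex is good with probability at least $1-\xi/2$. For good $S$ take the packing
of $L[S]$ given by Theorem \ref{FracThm}, and for other $S$ take the zero packing. Add all these
packings and divide by $\binom{u-2}{m-2}$.

The result is a fractional packing of $L$ with weights at most $(m-2)/(u-2)$. Its leave at an edge is
the average of the leaves at that edge over the sets $S$ containing it. So the leave degree of a
vertex $x$ is $(u-1)/(m-1)$ times the average of its leave degrees over the sets $S$ containing $x$.
This is at most $\frac{u-1}{m-1}(\omega+\xi/2)m\leq(\omega+\xi)u$. Averaging over $x$ as well, the
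average degree is at least
$\frac{u-1}{m-1}(1-\xi/2)\omega(1-\omega)m\geq(\omega(1-\omega)-\xi)u$.
\end{proof}

\section{Main Result}

\begin{proof}[\rm\bf Proof of Theorem \ref{GraphThm}]
Put $\omega=w/u$, so that $f(\eps)+\eta\leq\omega\leq1$ and in particular $\eps<1$. Choose
$s\in(0,\eta/8)$ with $\eps+3s\leq1$ and $f(\eps+3s)\leq f(\eps)+\eta/2$. If $\eps<\frac12$, require
also that $\eps+3s<\frac12$. Put $\xi=s\eta/8$. We claim that $L$ has a fractional triangle packing
with weights $O(1/u)$ whose leave has maximum degree at most $(\omega-2\xi)u$ and average degree at
least $(\omega(1-\omega)+2\xi)u$.

{\bf Case 1.} Suppose $\omega>\frac12+\frac\eta2$. Apply Lemma \ref{Spread} with $\eps'=\eps+3s$ and
with $\omega_1=\omega-\eta/2$ in place of $\omega$. The claim follows, because
$\omega_1(1-\omega_1)\geq\omega(1-\omega)+\eta^2/4$.

{\bf Case 2.} Suppose $\omega\leq\frac12+\frac\eta2$. Then $f(\eps)<\frac12$, so $\eps<\frac12$. By
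repeated use of Dirac's theorem \cite{Di}, $L$ contains $\lfloor su/2\rfloor$ edge-disjoint Hamilton
cycles. Remove them, and apply Lemma \ref{Spread} to the remaining graph with $\eps+s$ in place of
$\eps$, with $\eps'=\eps+3s$, and with $\omega_1=\omega-s(1+\eta/2)$ in place of $\omega$. Regard the
result as a packing of $L$. This raises every leave degree by $2\lfloor su/2\rfloor$. The claim
follows, because $\omega_1+s=\omega-4\xi$ and
$$\omega(1-\omega)-\omega_1(1-\omega_1)=(\omega-\omega_1)(1-\omega-\omega_1)
\leq s(1+\eta/2)(1-\eta)\leq s-4\xi .$$

Now multiply all weights by $1-\xi$ and add $\xi/(2u)$ to the weight of every triangle of $L$. This
changes the leave by at most $\xi$ on each edge. The new leave $\ell$ is at least $\xi/2$ on every
edge, and its degrees $d(x)$ satisfy
$$d(x)\leq w-\xi u\qquad\text{and}\qquad\sum_{x\in V(L)}\bigl(w-d(x)\bigr)\leq w^2-\xi u^2 .$$

Let $W$ be the set of $w$ added vertices in $L\vee K_w$. For each edge $e$ of $L$, give weight
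$\ell(e)/w$ to each triangle formed by $e$ and a vertex of $W$. For each $x\in V(L)$, give weight
$(w-d(x))/(w(w-1))$ to each triangle formed by $x$ and two vertices of $W$. Every edge meeting $V(L)$
now has total weight exactly $1$. The edges inside $W$ all have the same total weight, which is at
most $(w^2-\xi u^2)/(w(w-1))\leq1-\xi/2$. We raise it to $1$ by giving a common weight to the
triangles inside $W$.

This is a fractional triangle decomposition of $L\vee K_w$. Every triangle has weight of order $1/u$,
with constants depending only on $\eps$ and $\eta$. As $w\geq\eta u$, Theorem \ref{Keevash} completes
the proof.
\end{proof}

For the lower bound we count the pairs across a partition of the points. This is the count behind the
classical extremal example for Nash-Williams' conjecture \cite{Nas}, applied here with unequal parts.

\begin{lemma}\label{Lower}
Let $\frac14<\eps<1$. There are partial Steiner triple systems of order $u$, with each point in at
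most $\eps u/2$ triples, whose embeddings all have order at least $(1+f(\eps)-o(1))u$.
\end{lemma}

\begin{proof}
If $\eps<\frac12$, let $a$ attain the maximum in \eqref{fmax}. Otherwise let $a=1-\eps$. Split the
points into sets $A$ and $B$ with $|A|=\lfloor au\rfloor$. In each part, say of size $n$, take a
Steiner triple system on at least $n-3$ of its points. Keep each triple independently with
probability $\min(1,\eps u/n)-u^{-1/3}$. By the Chernoff bound, there is an outcome in which each
point lies in at most $\eps u/2$ triples and $\frac12n(n-\eps u)_++o(u^2)$ pairs of the part are
uncovered. Let $e_A$ and $e_B$ be the numbers of uncovered pairs in $A$ and in $B$.

Consider an embedding with $w$ new points, and a triple containing a point of $A$ and a point of $B$.
If its third point is old, the triple contains two pairs between $A$ and $B$ and one previously
uncovered pair inside $A$ or $B$. If its third point is new, it contains one pair between $A$ and $B$
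and one pair between $A$ and the new points. Hence $|A||B|\leq2e_A+2e_B+|A|w$, which gives
$$a\,\frac wu\geq a(1-a)-a(a-\eps)_+-(1-a)(1-a-\eps)_+-o(1).$$
If $\eps<\frac12$, the right side is $3a(1-a)-(1-\eps)-o(1)=af(\eps)-o(1)$. If $\eps\geq\frac12$, it
is $a\eps-o(1)=af(\eps)-o(1)$.
\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{Main}]
Let $v\geq(1+f(\eps)+\eta)u$ be admissible. If $v\geq2u+1$, use Theorem \ref{Lindner}. Otherwise put
$w=v-u\leq u$. The leave $L$ has minimum degree at least $(1-\eps)u-1$ and $L\vee K_w$ is divisible,
so Theorem \ref{GraphThm} gives an embedding of order $v$. The second assertion follows from Lemma
\ref{Lower}. When $\eps=1$, apply that lemma with a value of $\eps$ slightly less than $1$.
\end{proof}

Theorem \ref{Main} is asymptotic: it requires $u$ to be large and allows $\eta u$ extra points. Since
Theorem \ref{FracThm} has neither restriction, it is natural to ask how far they can be removed. The
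range $\eps\geq\frac12$ suggests the following refinement of Theorem \ref{Lindner}, which is the case
$r=(u-1)/2$ when $u$ is odd.

\begin{question}
Suppose each point of a partial Steiner triple system of order $u$ lies in at most $r$ triples, where
$r\geq u/4$. Must the system have an embedding of every admissible order $v\geq u+2r+2$?
\end{question}

\end{document}
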